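\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Irl}{\operatorname{Irr}_{\ell'}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\cH}{\mathcal{H}_0}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ty}{\mathrm}

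\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof of the Isaacs--Navarro Galois Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Isaacs--Navarro Galois conjecture, a theorem of Ruhstorfer and Schaeffer Fry. For every prime, we deduce it from the bijections constructed for the ordinary McKay conjecture, without using the inductive McKay--Navarro condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $\ell$ a prime, and $\Irl(G)$ the set of irreducible characters of $G$ of degree prime to $\ell$. The McKay conjecture, whose proof was finished by Cabanes and Sp\"ath \cite{CS26}, states that $|\Irl(G)|=|\Irl(\N_G(D))|$ for $D\in\Syl_\ell(G)$.

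Isaacs and Navarro \cite[Conj.~C]{IN02} predicted that this equality respects part of the Galois action on character values. Let $\cH$ be the group of automorphisms of $\QQ^{\mathrm{ab}}$ that fix all $\ell'$-roots of unity and have $\ell$-power order on each cyclotomic field. Our purpose is to give a simpler proof of their prediction.

\begin{theo}\label{thm:main}
For every finite group $G$, every prime $\ell$ and $D\in\Syl_\ell(G)$, there is an $\cH$-equivariant bijection $\Irl(G)\to\Irl(\N_G(D))$.
\end{theo}

Theorem \ref{thm:main} is due to Ruhstorfer and Schaeffer Fry \cite{RSFb}. Their proof goes through the reduction \cite{NSV20} of the stronger McKay--Navarro conjecture. That reduction asks for bijections commuting with group and Galois automorphisms together, and for control of this joint action on character extensions. For groups of Lie type they use the criterion of \cite{RSST}, for which they construct Galois-equivariant extension maps and transversals. The prime $2$, the defining characteristic and several further cases are supplied by \cite{RSFa,Ruh21,Joh22}.

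The proof below uses none of these results. It rests on three observations.
\begin{enumerate}
\item Since $\cH$ acts through an $\ell$-group, a fixed character of $\ell'$-degree has only fixed constituents on a normal subgroup. When we count fixed characters, group and Galois automorphisms therefore never have to be combined.
\item The Galois action on extensions of such a constituent is governed by the $\ell$-part of its determinant. An argument of Tate shows that this gives no obstruction in the local subgroups we meet. It thus suffices to have ordinary inductive McKay bijections in which corresponding characters have the same \emph{stabilizer} in $\cH$.
\item For groups of Lie type, the published bijections already have this property. They preserve the semisimple label $s$ of a character, and on both sides the stabilizer is determined by the order of $s$.
\end{enumerate}

Like \cite{RSFb}, we rely on the classification of finite simple groups and on the proof of the McKay conjecture. What we take from the latter is stated in Theorem \ref{thm:CS}, Proposition \ref{prop:product} and Theorem \ref{thm:labels}. For the last two we use the way the published bijections are defined, which involves no Galois automorphisms.

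Several ideas come from earlier work. Our reduction follows the outline of \cite{IMN07} and \cite[Ch.~10]{Nav18}. Determinants are used to find Galois-fixed extensions in \cite{NT19} and \cite[Lem.~3.2]{RSFb}. Tate's argument \cite{Tat64} takes the place of the case analysis in \cite[Lem.~6.1]{RSFb}. Applying the theorem inductively to a relative Weyl group is an idea from \cite[Sec.~7]{RSFb}. Links between $\ell$-rationality and the order of $s$ are studied in \cite{Mal19,HSF24,MMV24}.

Section \ref{sec:cond} introduces our condition on simple groups. Section \ref{sec:ext} contains the lemmas on extensions, and Section \ref{sec:red} the reduction. We study the simple groups in Sections \ref{sec:small} and \ref{sec:lie}, and prove Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{The inductive condition}\label{sec:cond}

The prime $\ell$ is fixed, $H$ always denotes a subgroup of $\cH$, and a superscript $H$ denotes fixed points. Note that $\cH$ fixes the $\ell$-th roots of unity. We write $\chi_K$ for the restriction of $\chi$ to $K$, $\Lin(X)$ for the group of linear characters of $X$, and $o(x)$ and $x_\ell$ for the order and the $\ell$-part of a group element or linear character $x$.

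Let $K\lhd X$ and let $\theta\in\Irr(K)$ be $X$-invariant. A projective representation $\cP$ of $X$ is \emph{associated with} $\theta$ if its restriction to $K$ affords $\theta$ and $\cP(xy)=\cP(x)\cP(y)$ whenever $x$ or $y$ lies in $K$. It is unique up to similarity and rescaling by a function on $X/K$, and it is scalar on $\C_X(K)$. As in \cite[Def.~10.14]{Nav18}, we write
\[(X,K,\theta)\geq_c(Y,M,\varphi)\]
if $X=KY$, $M=K\cap Y$, $\C_X(K)\leq Y$, and there are projective representations associated with $\theta$ and $\varphi$ having the same factor set on $Y$ and the same scalars on $\C_X(K)$. By rescaling both, we may prescribe either one of them.

\begin{definition}
Let $S$ be a non-abelian simple group of order divisible by $\ell$, with universal covering group $G$. Let $D\in\Syl_\ell(G)$ and $\Gamma:=\Aut(G)_D$, and let $M$ be a $\Gamma$-stable subgroup with $\N_G(D)\leq M<G$. For $\chi\in\Irl(G)$ and $\psi\in\Irl(M)$, write $\chi\succeq\psi$ if $\Gamma_\chi=\Gamma_\psi$ and
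\[(G\rtimes\Gamma_\chi,G,\chi)\geq_c(M\rtimes\Gamma_\chi,M,\psi).\]
A \emph{McKay bijection} is a $\Gamma$-equivariant bijection $\Omega\colon\Irl(G)\to\Irl(M)$, for some such $M$, with $\chi\succeq\Omega(\chi)$ for all $\chi$. We call $S$ \emph{good} if there is a McKay bijection such that $\chi$ and $\Omega(\chi)$ always have the same stabilizer in $\cH$.
\end{definition}

We do not ask that $\Omega$ commute with $\cH$. Both parts of the next result are contained in \cite[Thm.~B]{CS26}.

\begin{theorem}[Cabanes--Sp\"ath]\label{thm:CS}
\leavevmode
\begin{enumerate}
\item[(a)] If $X$ is a finite group, $P\in\Syl_\ell(X)$, $Z\leq\Z(X)$ and $\nu\in\Irr(Z)$, then $|\Irl(X\mid\nu)|=|\Irl(\N_X(P)\mid\nu)|$.
\item[(b)] For every $S$ as above, there is a McKay bijection with $M=\N_G(D)$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:product}
Let $K\lhd X$ be perfect with $K/\Z(K)\cong S^r$, where $S$ is good, and let $Q\in\Syl_\ell(K)$. Then there are an $\N_X(Q)$-stable subgroup $M$ with $\N_K(Q)\leq M<K$ and an $\N_X(Q)$-equivariant bijection $\Omega\colon\Irl(K)\to\Irl(M)$ that preserves stabilizers in $\cH$ and satisfies
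\[(X_\theta,K,\theta)\geq_c(Y_\theta,M,\Omega(\theta))\quad\text{for all }\theta,\text{ where }Y:=M\N_X(Q).\]
\end{proposition}

\begin{proof}
Apart from the stabilizers, this is \cite[Thm.~10.25]{Nav18}; see \cite[Sec.~3]{Ros23} for general $M$. There $K$ is written as $G^r/Z_0$ with $Z_0$ central, and $\Omega$ is the product of $r$ copies of any given McKay bijection, restricted to the characters trivial on $Z_0$. A Galois automorphism fixes $\chi_1\times\dots\times\chi_r$ if and only if it fixes each $\chi_i$, so stabilizers are preserved.
\end{proof}

\section{Galois-fixed character extensions}\label{sec:ext}

Throughout this section, $K\lhd X$ are finite groups.

\begin{lemma}\label{lem:orbit}
An $H$-stable $X$-orbit of $\ell'$-length in $\Irr(K)$ is fixed pointwise by $H$. In particular, if $\chi\in\Irl(X)^H$, then all irreducible constituents of $\chi_K$ are $H$-fixed.
\end{lemma}

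\begin{proof}
The group $H$ acts through an $\ell$-group, so it has a fixed point on the orbit. Its action commutes with the transitive action of $X$.
\end{proof}

Part (b) of the next lemma is the argument of \cite{Tat64}.

\begin{lemma}\label{lem:tate}
Let $Y\leq X$ have index prime to $\ell$, and let $A\leq\CC^\times$ be a finite $\ell$-group.
\begin{enumerate}
\item[(a)] If $K\leq Y$ and an $X$-invariant homomorphism $K\to A$ extends to a homomorphism $Y\to A$, then it extends to a homomorphism $X\to A$.
\item[(b)] If $X=KY$ and $K$ is perfect, then every $Y$-invariant homomorphism $K\cap Y\to A$ extends to a homomorphism $Y\to A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the exact sequence
\[\Hom(X,A)\to\Hom(K,A)^X\xrightarrow{\ \mathrm{tra}\ }\mathrm{H}^2(X/K,A)\xrightarrow{\ \inf\ }\mathrm{H}^2(X,A)\]
and the fact that restriction to a subgroup of $\ell'$-index is injective on $\mathrm{H}^2(-,A)$. In (a), the transgression of the given homomorphism restricts to zero on $Y/K$, so it is zero.

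In (b), we have $\Hom(K,A)=0$, so the composite $\mathrm{H}^2(X/K,A)\to\mathrm{H}^2(X,A)\to\mathrm{H}^2(Y,A)$ is injective. This composite is the inflation from $Y/(K\cap Y)\cong X/K$. Hence the transgression for $K\cap Y\lhd Y$ is zero.
\end{proof}

Suppose that $\cP$ is associated with $\theta\in\Irr(K)$ and that its factor set $\alpha$ takes values in a finite group $C\leq\CC^\times$. Let $\wh X$ be the set $X\times C$ with product $(x,a)(y,b)=(xy,\alpha(x,y)ab)$. It contains $K$ as a normal subgroup and $C$ as a central subgroup, and $\wh\theta(x,a):=a\operatorname{tr}\cP(x)$ is a character extending $\theta$. Let $\iota\in\Irr(C)$ be the character $a\mapsto a^{-1}$.

\begin{lemma}\label{lem:fixedext}
Let $\theta\in\Irl(K)^H$ be $X$-invariant, and suppose that $(\det\theta)_\ell$ extends to some $\delta\in\Lin(X)^H$. Then $\cP$ can be chosen so that $C$ is an $\ell'$-group. For any such choice, there is $\beta\in\Lin(\wh X/K)$ of $\ell$-power order such that $\wh\theta\beta$ is $H$-fixed, and
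\[\Irl(\wh X/K\mid\iota)\to\Irl(X\mid\theta),\qquad\eta\mapsto\wh\theta\beta\eta,\]
is an $H$-equivariant bijection.
\end{lemma}

\begin{proof}
We may assume $\delta=\delta_\ell$. Let $e$ be the $\ell'$-part of $o(\det\theta)$. For any $\cP$, the function $(\det\cP/\delta)^e$ is constant on cosets of $K$ and equals $1$ on $K$. After rescaling it is identically $1$, and then $\alpha^{e\theta(1)}=1$. This proves the first claim.

As $\ell\nmid\theta(1)$, there is $\beta\in\Lin(\wh X/K)$ of $\ell$-power order with $\beta^{\theta(1)}=\delta(\det\wh\theta)_\ell^{-1}$. Put $\tau:=\wh\theta\beta$. Then $(\det\tau)_\ell=\delta$, so $\det\tau$ is $H$-fixed. Given $\sigma\in H$, Gallagher's theorem \cite[Cor.~6.17]{Isa76} gives $\tau^\sigma=\tau\gamma$ for a unique $\gamma\in\Lin(\wh X/K)$. Taking determinants, we get $\gamma^{\theta(1)}=1$. So $\gamma$ has $\ell'$-order and is $\sigma$-fixed, whence $\tau^{\sigma^j}=\tau\gamma^j$ for all $j$. Taking for $j$ a large power of $\ell$ shows that $\gamma=1$. The last claim is Gallagher's theorem again, as $\beta$ is trivial on $C$.
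\end{proof}

The following corollary is the reason why we need no Galois condition on extensions.

\begin{corollary}\label{cor:transfer}
Suppose that $(X,K,\theta)\geq_c(Y,M,\varphi)$, where $K$ is perfect, $\ell\nmid[X:Y]$, and $\theta$ and $\varphi$ are $H$-fixed of $\ell'$-degree. Let $Z\leq\Z(X)$ be an $\ell'$-group and $\nu\in\Irr(Z)$. Then $\Irl(X\mid\theta)^H$ and $\Irl(Y\mid\varphi)^H$ contain equally many characters lying over $\nu$.
\end{corollary}

\begin{proof}
We have $\det\theta=1$. By Lemma \ref{lem:tate}(b), $(\det\varphi)_\ell$ has an extension to $Y$ of the same order, which is therefore $H$-fixed. So Lemma \ref{lem:fixedext} applies to both $\theta$ and $\varphi$, and we apply it with a pair of projective representations giving $\geq_c$. Then $\wh Y\leq\wh X$ and $\wh Y/M\cong\wh X/K$, and we obtain an $H$-equivariant bijection
\[\Irl(X\mid\theta)\to\Irl(Y\mid\varphi),\qquad\wh\theta\beta\eta\mapsto\wh\varphi\beta'\eta_{\wh Y}.\]
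The preimage of $Z$ in $\wh X$ is an $\ell'$-group, so $\beta$ and $\beta'$ are trivial on it. It acts by the same scalars in $\wh\theta$ and $\wh\varphi$, since $Z\leq\C_X(K)$. Hence corresponding characters lie over the same character of $Z$.
\end{proof}

\section{Reduction to simple groups}\label{sec:red}

For a central $\ell'$-subgroup $Z$ of a finite group $X$ and $\nu\in\Irr(Z)$, put $m_H(X,\nu):=|\Irl(X\mid\nu)^H|$. Let $I(n)$ be the statement that
\begin{equation}\label{eq:IN}
m_H(X,\nu)=m_H(\N_X(P),\nu),\qquad P\in\Syl_\ell(X),
\end{equation}
for all $H$ and all such $X$, $Z$, $\nu$ with $[X:Z]<n$.

\begin{proposition}\label{prop:red}
Let $n\geq2$. Assume $I(n)$, and assume that every non-abelian simple group $S$ with $\ell\mid|S|$ and $|S|\leq n$ is good. Then $I(n+1)$ holds.
\end{proposition}

\begin{proof}
Let $[X:Z]=n$ and let $K/Z$ be a minimal normal subgroup of $X/Z$.

\smallskip\noindent\emph{Step 1: we may assume that $X=K\N_X(P)$.}
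Put $Y:=K\N_X(P)$. By $I(n)$, it suffices to show that $m_H(X,\nu)=m_H(Y,\nu)$. Each character in $\Irl(X)$ or $\Irl(Y)$ lies over a $P$-invariant $\theta\in\Irl(K)$, unique up to $\N_X(P)$-conjugacy \cite[Lem.~9.3]{Nav18}. By Lemma \ref{lem:orbit} and the Clifford correspondence, we need only show that
\[|\Irl(X_\theta\mid\theta)^H|=|\Irl(Y_\theta\mid\theta)^H|\]
when $\theta$ is $H$-fixed. We may assume that one of these sets contains a character $\chi$. Then $(\det\chi)_K=(\det\theta)^e$ with $\ell\nmid e$, so a power of $(\det\chi)_\ell$ gives an $H$-fixed extension of $(\det\theta)_\ell$ to $Y_\theta$. By Lemma \ref{lem:tate}(a), there is also one to $X_\theta$. By Lemma \ref{lem:fixedext}, the two numbers are $m_H(\wh{X_\theta}/K,\iota)$ and $m_H(\wh{Y_\theta}/K,\iota)$. As $C$ is a central $\ell'$-group, $\wh{Y_\theta}/K$ is a Sylow normalizer in $\wh{X_\theta}/K$. Since $[X_\theta:K]<n$, the numbers agree by $I(n)$.

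If $K/Z$ is an $\ell$-group, then $K\leq ZP$, so $X=\N_X(P)$ and we are done.

\smallskip\noindent\emph{Step 2: the case that $K$ is an $\ell'$-group.}
Let $KP\leq J\leq X$, and note that $KP\lhd J$. For $\xi\in\Irl(KP)$, let $\mu_\xi\in\Lin(KP/K)=\Lin(P)$ be the unique character for which $\xi\mu_\xi^{-1}$ has determinant of $\ell'$-order. The map $\xi\mapsto\mu_\xi$ commutes with $J$ and $\cH$. The character $\xi\mu_\xi^{-1}$ is the canonical extension of $\xi_K\in\Irr(K)$ \cite[Cor.~6.28]{Isa76}, so it is $\cH$-fixed. Thus $\xi$ is $H$-fixed if and only if $\mu_\xi$ is.

Moreover, a character in $\Irr(J\mid\xi)$ is $H$-fixed if and only if $\xi$ is. One direction is Lemma \ref{lem:orbit}. For the other, apply Lemmas \ref{lem:tate}(a) and \ref{lem:fixedext} to $KP\lhd J_\xi$, and note that $\wh{J_\xi}/KP$ is an $\ell'$-group.

Let $a(J)$ be the number of characters in $\Irl(J\mid\nu)$ lying over some $\xi$ with $\mu_\xi=1$. Each $\mu\in\Lin(P)$ extends to some $\wh\mu\in\Lin(J_\mu/K)$ by Lemma \ref{lem:tate}(a). Multiplying by $\wh\mu$ and inducing to $J$, we see from the Clifford correspondence that exactly $a(J_\mu)$ characters in $\Irl(J\mid\nu)$ lie over some $\xi$ with $\mu_\xi=\mu$. All of this applies equally to $\N_J(P)$, with $\N_K(P)$ in place of $K$. Writing $f(J):=a(J)-a(\N_J(P))$, we get
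\[m_H(J,\nu)-m_H(\N_J(P),\nu)=\sum_\mu f(J_\mu),\]
where $\mu$ runs over representatives of the $\N_J(P)$-orbits on $\Lin(P)^H$. For $H=1$, the left side is zero by Theorem \ref{thm:CS}(a). At least one $\mu$ has $J_\mu=J$, so induction on $|J|$ gives $f(J)=0$ for all $J$. The left side therefore vanishes for every $H$.

\smallskip\noindent\emph{Step 3: the remaining case.}
Now $K/Z\cong S^r$ with $S$ good. Apply Proposition \ref{prop:product} to the perfect group $K'$ and $Q:=P\cap K'$. It gives $M$, $\Omega$ and a subgroup $Y$ with $X=K'Y$, $K'\cap Y=M$ and $\N_X(P)\leq Y<X$. The map $\Omega$ matches the $X$-orbits on $\Irl(K')^H$ with the $Y$-orbits on $\Irl(M)^H$, preserving their lengths. Summing over the orbits of $\ell'$-length, we obtain $m_H(X,\nu)=m_H(Y,\nu)$ from Lemma \ref{lem:orbit}, the Clifford correspondence and Corollary \ref{cor:transfer}. Now apply $I(n)$ to $Y$.
\end{proof}

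\section{Groups not of Lie type and groups with cyclic Sylow subgroups}\label{sec:small}

From now on, $S$ is a non-abelian simple group of order divisible by $\ell$, $G$ is its universal covering group, and $D\in\Syl_\ell(G)$. As $G$ is perfect, $D\cap\Z(G)$ lies in $D'$ and in the kernel of every $\chi\in\Irl(G)$.

\begin{lemma}\label{lem:trivial}
If $X$ is a finite group, $P\in\Syl_\ell(X)$ and $P/P'$ is elementary abelian, then $\cH$ acts trivially on $\Irl(\N_X(P))$. Hence $S$ is good if $D/D'$ is elementary abelian and $\cH$ acts trivially on $\Irl(G)$. This is so, in particular, if $D$ has exponent $\ell$.
\end{lemma}

\begin{proof}
The members of $\Irl(\N_X(P))$ are characters of $\N_X(P)/P'$, whose exponent is not divisible by $\ell^2$. The rest follows from Theorem \ref{thm:CS}(b).
\end{proof}

\begin{lemma}\label{lem:nonlie}
The alternating and sporadic groups, the Tits group, and the groups of Lie type with exceptional Schur multiplier are good.
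\end{lemma}

\begin{proof}
Let $S=A_n$ with $n\neq6,7$. The character values of $G$ lie in a compositum of quadratic fields, so they are fixed by $\cH$ if $\ell$ is odd. If $\ell=2$, only characters of $A_n$ matter, and their irrational values occur at elements of odd order. The Sylow $\ell$-subgroups of $A_n$ are generated by elements of order $\ell$, so Lemma \ref{lem:trivial} applies.

Finitely many groups remain. Their character tables show that $\cH$ acts trivially on $\Irl(G)$ unless $S={}^2\ty{F}_4(2)'$ and $\ell=2$; see \cite{Atlas}, the proof of \cite[Thm.~5.2]{HSF24}, and \cite[Sec.~2]{Mal19}. By \cite[Thm.~B]{NT19}, a trivial action forces $D/D'$ to be elementary abelian. So Lemma \ref{lem:trivial} applies again.

Finally, let $G=S={}^2\ty{F}_4(2)'$ and $\ell=2$. By \cite{Atlas}, $G$ has eight characters of odd degree, all fixed by $\Aut(G)$. Four are rational and four have field of values $\QQ(i)$. The group $D$ is self-normalizing and lies in a subgroup $2.[2^8].5.4$, so it maps onto $C_4$. By Theorem \ref{thm:CS}(b), $\Lin(D)$ has order $8$ and is fixed pointwise by $\Gamma$. Hence $D/D'\cong C_4\times C_2$, and there is a $\Gamma$-equivariant bijection $\Irl(G)\to\Lin(D)$ preserving fields of values. As $\Z(G)=1$ and $\Out(G)$ is cyclic, it is a McKay bijection (see \cite[Sec.~1.4]{CS26}).
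\end{proof}

The next proof uses the exceptional characters of Brauer and Suzuki, followed by a standard cancellation of bijections.

\begin{lemma}\label{lem:cyclic}
If $D$ is cyclic, then $S$ is good.
\end{lemma}

\begin{proof}
Here $\ell$ is odd, $\ell\nmid|\Z(G)|$, and $D$ is a T.I.\ set by \cite{Bla85}. Let $M:=\N_G(D)$. The $\ell$-singular elements of $M$ form a T.I.\ set that meets every $\ell$-singular class of $G$. So restriction and induction are mutually inverse isometries between the virtual characters of $G$ and of $M$ that vanish on $\ell$-regular elements \cite[Lem.~7.7]{Isa76}.

Let $\{\chi_1,\dots,\chi_r\}\subseteq\Irr(G)$ be an $\cH$-orbit with $r>1$, so that $r\geq3$. The differences $\chi_i-\chi_j$ vanish on $\ell$-regular elements. Comparing inner products, we find a unique sign $\epsilon$ and unique $\psi_1,\dots,\psi_r\in\Irr(M)$ with
\[(\chi_i-\chi_j)_M=\epsilon(\psi_i-\psi_j)\quad\text{for all }i,j.\]
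By uniqueness, $\Omega_1\colon\chi_i\mapsto\psi_i$ commutes with $\Gamma\times\cH$. The same argument works starting from $M$. Hence $\Omega_1$ is a bijection between the irreducible characters of $G$ and of $M$ that are not $\cH$-fixed. All of these have $\ell'$-degree. For $M$ this is It\^o's theorem. For $G$, note that $\chi_i$ does not have defect zero. As $D$ is T.I., its block has defect group $D$, and $\chi_i$ has height zero by \cite{Dad66}.

We claim that $\chi_1\succeq\psi_1$. Put $X:=G\rtimes\Gamma_{\chi_1}$ and $Y:=M\rtimes\Gamma_{\chi_1}$, so that $\C_X(G)\leq Y$. Choose $\cP_1$ associated with $\chi_1$ such that $\det\cP_1=1$. Its factor set and its scalars on $\C_X(G)$ are $\ell'$-roots of unity. Applying an element of $\cH$, extended to $\CC$, we obtain $\cP_2$ associated with $\chi_2$ having the same factor set and scalars. Let $\cQ$ be associated with $\psi_1$. Then $y\in Y$ acts on $E_i:=\Hom_M(\cQ,\cP_i)$ by $f\mapsto\cP_i(y)f\cQ(y)^{-1}$. This is a projective action, trivial on $M$, whose factor set and scalars on $\C_X(G)$ are those of $\cP_1$ divided by those of $\cQ$. Put
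\[u(y):=\bigl(\det(y\mid E_1)/\det(y\mid E_2)\bigr)^{\epsilon},\]
where the determinant on a zero space is $1$. Since $\dim E_1-\dim E_2=\epsilon$, the projective representation $u\cQ$ has the same factor set and scalars as $\cP_1$. This proves the claim.

Now let $\Omega$ be as in Theorem \ref{thm:CS}(b). Given an $\cH$-fixed $\chi\in\Irl(G)$, start from $\Omega(\chi)$ and apply $\Omega\circ\Omega_1^{-1}$ until the result is $\cH$-fixed. By injectivity this terminates, and it defines a $\Gamma$-equivariant bijection $\Omega_0$ between the $\cH$-fixed characters of $\ell'$-degree. By rescaling, the relations $\chi\succeq\psi$, $\chi'\succeq\psi$ and $\chi'\succeq\psi'$ imply $\chi\succeq\psi'$. So $\chi\succeq\Omega_0(\chi)$, and $\Omega_0\cup\Omega_1$ is the required bijection.
\end{proof}

\section{Groups of Lie type}\label{sec:lie}

\subsection{Notation}\label{sec:not}
In this section $G=\bG^F$, where $\bG$ is simple and simply connected in characteristic $p$, with Weyl group $W$ and Steinberg endomorphism $F$. In view of Section \ref{sec:small}, we assume that $D$ is neither cyclic nor of exponent $\ell$. A Suzuki or Ree group can then occur only if $\ell=p$ or $G$ has type ${}^2\ty{F}_4$. In all other cases, $F$ is a Frobenius endomorphism over some $\mathbb{F}_q$.

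Let $\bG\leq\wt\bG$ be a regular embedding and $\wt G:=\wt\bG^F$. Stars denote dual groups. We fix $\sigma\in\cH$ and an integer $k$ such that $\sigma$ raises $|\wt G|$-th roots of unity to the $k$-th power. Thus $k\equiv1\pmod{\ell|\wt G|_{\ell'}}$.

We use the following standard properties of the rational Lusztig series $\cE(G,s)$. They hold for all finite reductive groups; see \cite[Chs.~12--14]{DM91} and \cite[Chs.~2, 3]{GM20}.
\begin{enumerate}
\item[(L1)] If a pair $(\bT,\theta)$ corresponds to $s$, then $o(\theta)=o(s)$, and every member of $\cE(G,s)$ lies over the restriction of $\theta$ to $\Z(\bG)^F$.
\item[(L2)] We have $R_\bT^\bG(\theta)^\sigma=R_\bT^\bG(\theta^k)$, and so $\cE(G,s)^\sigma=\cE(G,s^k)$.
\item[(L3)] The degrees in $\cE(G,s)$ are divisible by $[G^*:\C_{G^*}(s)]_{p'}$.
\item[(L4)] Let $\chi\in\cE(G,s)$ and let $\bM$ be an $F$-stable Levi subgroup. The constituents of ${}^*R_\bM^\bG(\chi)$ lie in series labelled by $G^*$-conjugates of $s$. If $\bM$ contains the centralizer of the semisimple part of $g\in G$, then $\chi(g)={}^*R_\bM^\bG(\chi)(g)$.
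\end{enumerate}

If $\ell\neq p$, let $d$ be the order of $q$ modulo $\ell$, or modulo $4$ if $\ell=2$, and let $\bS$ be a Sylow $d$-torus. For ${}^2\ty{F}_4$, let $\bS$ be the corresponding torus of \cite[Sec.~8]{Mal07}, which is maximal because $D$ is not cyclic. Put $\bL:=\C_\bG(\bS)$, $L:=\bL^F$ and $N:=\N_G(\bS)$. Then $N$ is a proper subgroup of $\ell'$-index \cite[Secs.~5, 8]{Mal07}. We take $D\leq N$ and put $D_0:=D\cap L$.

\subsection{The Sylow subgroup}
The structure of $D$ used here is well known; compare \cite[Thm.~4.10.2]{GLS98} and \cite[Sec.~3]{MS16}. No automorphisms of $G$ are involved, so the proof is short.

\begin{lemma}\label{lem:sylow}
Assume that $\ell\neq p$.
\begin{enumerate}
\item[(a)] $D_0\leq\Z(\bL)$, and so $D_0\lhd N$.
\item[(b)] $D/D_0$ is generated by elements of order dividing $\ell$.
\item[(c)] Every $\xi\in\Lin(D)$ satisfies $o(\xi)\leq\max(\ell,o(\xi_{D_0}))$. In particular, $\xi$ is $\sigma$-fixed if $\xi_{D_0}$ is.
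\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $d\leq2$ or $G$ has type ${}^2\ty{F}_4$, then $\bL$ is a torus. Otherwise $\ell\geq5$, and it suffices to show that $\ell\nmid|[\bL,\bL]^F|$. If not, some primitive $d\ell^i$-th root of unity $\zeta$ is a root of a factor $t^m-\varepsilon$ of the order polynomial of $[\bL,\bL]$, where $\varepsilon^6=1$. The primitive $d$-th root of unity $\zeta^{\ell^{2i}}$ is then a root too. So $[\bL,\bL]$ contains a non-trivial $d$-torus, contrary to the maximality of $\bS$.

(b) The group $D/D_0$ is a Sylow subgroup of $N/L$, which is a section of $W$. If $d\leq2$, then $N/L$ is a Weyl group. Its Sylow subgroups are direct products of iterated wreath products of $C_\ell$ and, if $\ell=2$, of Sylow subgroups of groups $W(\ty{D}_m)=C_2^{m-1}\rtimes S_m$. These are generated by elements of order $\ell$. If $d\geq3$ and $G$ is classical, then $N/L$ has index at most $2$ in some $C_e\wr S_m$ with $e\mid2d$ (see \cite[Sec.~3.5]{GM20}), so $D/D_0$ is a Sylow subgroup of $S_m$. In the remaining cases, the Sylow $\ell$-subgroups of $W$ are elementary abelian.

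(c) It suffices to find $U\leq D$ with $D=D_0U$ and $U\cap D_0\leq\Phi(D_0)$. Indeed, if $(\xi_{D_0})^\ell=1$, then $\xi_U$ factors through $U/(U\cap D_0)\cong D/D_0$, so $\xi^\ell=1$ by (b). The general case follows by applying this to a power of $\xi$.

The number of $F$-stable maximal tori of $\bL$ is a power of $p$, so $D$ normalizes one of them, say $\bT$. By (a), $D\cap\bT=D_0$. Up to conjugacy, $\bT$ is the standard torus and $F=vF_0$, where $F_0$ is standard and $v$ lies in the Tits group $V=\langle n_\alpha\mid\alpha\text{ simple}\rangle$ of \cite{Tit66}. Then $V$ is $F$-stable, $\N_\bG(\bT)=\bT V$, and $J:=V\cap\bT$ is the $2$-torsion subgroup of $\bT$.

Let $\ell$ be odd. The natural map
\[\N_G(\bT)\to(\N_\bG(\bT)/J)^F=(\bT/J)^F\rtimes W^F\]
is a homomorphism between groups of equal order, and its kernel is a $2$-group. It is thus an isomorphism on Sylow $\ell$-subgroups, and $D$ splits over $D_0$.

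Let $\ell=2$. Then $\bT=\bL$, and we may take $v=1$ if $d=1$, and $v$ the canonical lift of the longest element of $W$ if $d=2$. In both cases $F$ permutes the $n_\alpha$, so $V^F$ maps onto $W^F=N/L$. Also, $F$ acts on $\bT$ by permuting the simple coroots and raising to the power $\pm q$, where $\pm q\equiv1\pmod4$. So $\bT^F$ is a direct product of cyclic groups of order divisible by $4$, and $J\cap D_0\leq\Phi(D_0)$. Take for $U$ a suitable $N$-conjugate of a Sylow $2$-subgroup of $V^F$.
\end{proof}

\begin{lemma}\label{lem:minus}
Assume that $\ell=2\neq p$ and $-1\in W$. Then $D/D'$ is elementary abelian, and $s_2^2=1$ whenever $\cE(G,s)$ contains a character of odd degree.
\end{lemma}

\begin{proof}
As $-1$ is central in $W$, some element of $D$ inverts the maximal torus $\bL$. So $(\xi_{D_0})^2=1$ for all $\xi\in\Lin(D)$, and Lemma \ref{lem:sylow}(c) gives the first claim.

Likewise, a Sylow $2$-subgroup $D^*$ of $G^*$ normalizes a Sylow $d$-torus $\bS^*$ and contains an element inverting its centralizer $\bL^*$. It also contains the $4$-torsion subgroup of $\bS^*$. By Minkowski's lemma, any non-trivial automorphism of $\bS^*$ of finite order acts non-trivially on that subgroup. Hence $\Z(D^*)$ lies in $\bL^*$, and so has exponent $2$. By (L3), $s_2$ is conjugate to an element of $\Z(D^*)$.
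\end{proof}

\subsection{The global stabilizers}

\begin{proposition}\label{prop:global}
Let $\chi\in\Irl(G)\cap\cE(G,s)$. Then $\chi^\sigma=\chi$ if and only if $s^k=s$.
\end{proposition}

\begin{proof}
Suppose that $\chi^\sigma=\chi$. If $\ell=p$, then $s^k=s$ trivially. Otherwise, by (L2), the automorphism $s\mapsto s^k$ of $\langle s\rangle$ is induced by $\N_{G^*}(\langle s\rangle)/\C_{G^*}(s)$. This is an $\ell'$-group by (L3), while the automorphism has $\ell$-power order. So $s^k=s$. For the rest of the proof we assume that $s^k=s$.

\smallskip\noindent\emph{Case 1: $F$ is a Frobenius endomorphism and $\ell\nmid[\wt G:\wt G_\chi]$.}
Let $\wt\chi\in\Irr(\wt G\mid\chi)$. It has $\ell'$-degree, since $\wt\chi_G$ is multiplicity free. Let $(\wt s,\rho)$ be its label in the Jordan decomposition of \cite[Thm.~7.1]{DM90}, where $\wt s$ lifts $s$ and $\rho$ is a unipotent character of $\ell'$-degree. By the main theorem of \cite{SV20}, $\wt\chi^\sigma$ has label $(\wt s^{\,k},\rho^\sigma)$.

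The fields of values of unipotent characters are known \cite[Sec.~4.5]{GM20}. They are generated by square roots and fifth roots of unity, so they have $2$-power degree. Moreover, unipotent characters of odd degree are rational, as the lists of degrees show (see also \cite[Sec.~4]{MMV24}). Thus $\rho^\sigma=\rho$ for every $\ell$. Further, $\wt s^{\,k}=\wt sz$ with $z\in\Z(\wt\bG^*)^F$. So $\wt\chi^\sigma=\wt\chi\wh z$, where $\wh z\in\Lin(\wt G/G)$ is dual to $z$. Hence $\wt\chi_G$ is $\sigma$-fixed, and so is $\chi$ by Lemma \ref{lem:orbit}.

As $[\wt G:\wt G_\chi]$ divides $|\Z(G)|$, we are left with the Suzuki and Ree groups, type $\ty{A}$, type $\ty{E}_6$ with $\ell=3\neq p$, and types $\ty{B}$, $\ty{C}$, $\ty{D}$, $\ty{E}_7$ with $\ell=2\neq p$.

\smallskip\noindent\emph{Case 2: $G$ is a Suzuki or Ree group and $\ell=p$.}
Then $\chi$ is a semisimple character, by \cite[Thm.~6.8]{Mal07}. So it is a rational combination of Deligne--Lusztig characters, and these are $\sigma$-fixed by (L2).

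\smallskip\noindent\emph{Case 3: type $\ty{E}_7$ with $\ell=2\neq p$.}
By Lemma \ref{lem:minus}, $s_2^2=1$. The involution centralizers in $\bG^*$ have types $\ty{D}_6\ty{A}_1$, $\ty{A}_7.2$ and $\ty{E}_6\ty{T}_1.2$, and the last two give subgroups of even index in $G^*$ \cite[Table~4.5.1]{GLS98}. By (L3), $\C_{\bG^*}(s_2)$ is therefore connected. Now $\C_{\bG^*}(s)$ is the centralizer in that group of an element of odd order, so its component group has odd order. This order also divides $|\Z(\bG)|=2$. Hence $\C_{\bG^*}(s)$ is connected, $\chi$ is $\wt G$-invariant, and Case 1 applies.

\smallskip
In the remaining cases $\ell\neq p$, and we compare values directly. Let $g\in G$, $x:=g_\ell$ and $y:=x^{k-1}$, so that $\chi^\sigma(g)=\chi(g^k)=\chi(gy)$. Recall that $\C_\bG(x)$ is connected. It suffices to find an $F$-stable Levi subgroup $\bM\geq\C_\bG(x)$ such that
\begin{equation}\label{eq:star}
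y\in\Z(\bM),\text{ and }\theta(y)=1\text{ for all pairs }(\bT,\theta)\text{ corresponding to }s\text{ with }\bT\leq\bM.
\end{equation}
Indeed, by (L1) and (L4), $y$ then lies in the kernel of every constituent of ${}^*R_\bM^\bG(\chi)$. Applying (L4) to $g$ and $g^k$ gives $\chi(gy)=\chi(g)$. Note that $\theta^{k-1}=1$ for all these pairs. So \eqref{eq:star} holds if $x\in\Z(\bM)$, and of course also if $y=1$.

\smallskip\noindent\emph{Case 4: type $\ty{A}$, or types $\ty{E}_6$ and ${}^2\ty{F}_4$ with $\ell$ odd.}
Let $\bM$ be the smallest Levi subgroup containing $\C_\bG(x)$. If $\ell$ is a good prime for $\bM$, then $\C_\bG(x)$ is a Levi subgroup \cite[Prop.~13.16]{CE04}, so $x\in\Z(\bM)$. This covers type $\ty{A}$ and all proper Levi subgroups of $\ty{E}_6$ and $\ty{F}_4$. Otherwise $\ell=3$ and $\bM=\bG$, so $\C_\bG(x)$ is semisimple. Then $x$ is central, or $\C_\bG(x)$ has type $\ty{A}_2^3$ or $\ty{A}_2^2$. In the latter case $x^3=1$, and so $y=1$.

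\smallskip\noindent\emph{Case 5: types $\ty{B}_m$, $\ty{C}_m$, $\ty{D}_m$ with $\ell=2$.}
Let $\pi\colon\bG\to\overline\bG$ be the natural map onto the symplectic or special orthogonal group, where we regard $\ty{B}_2$ as $\ty{C}_2$. Let $z\in\overline\bG^F$ act as the identity on $\ker(\pi(x)^2-1)$ and as $\pi(x)$ on its orthogonal complement. As $k$ is odd, $\pi(y)=z^{k-1}$. As $z$ has no eigenvalue $-1$, its connected centralizer is a Levi subgroup. The preimage $\bM$ of that subgroup contains $\C_\bG(x)$, and $y\in\Z(\bM)$. Let $(\bT,\theta)$ be as in \eqref{eq:star}, so that $z\in\pi(\bT)^F$. In the symplectic case, $\theta(y)=\theta(z)^{k-1}=1$.

In the orthogonal case, $\chi$ is trivial on $\ker\pi$ since it has odd degree, and hence so is $\theta$. Write $\theta=\bar\theta\circ\pi$ with $\bar\theta\in\Irr(\pi(\bT)^F)$. Then $\bar\theta$ corresponds to an element $\bar s$ of $\mathrm{Sp}_{2m}(q)$ or $\mathrm{SO}^\pm_{2m}(q)$ that lifts a conjugate of $s$, so $\bar s^{\,k-1}=\pm1$. Suppose that $\bar s^{\,k-1}=-1$. Then $\bar s^{\,(k-1)/2}$ has square $-1$ and centralizer $\mathrm{GL}_m^\varepsilon(q)$ for a sign $\varepsilon$. Hence $|\C_{G^*}(s)|$ divides $2|\mathrm{GL}_m^\varepsilon(q)|$. But $|G^*|/|\mathrm{GL}_m^\varepsilon(q)|$ is divisible by $\prod_{i=1}^{m-1}(q^i+\varepsilon^i)$, and so by $4$ as $m\geq3$. This contradicts (L3). So $\bar\theta^{k-1}=1$, and $\theta(y)=\bar\theta(z)^{k-1}=1$.
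\end{proof}

\subsection{The local stabilizers}

\begin{proposition}\label{prop:local}
Assume $I(|S|)$ and $\ell\neq p$. Let $\psi\in\Irl(N)$ lie over a member of $\cE(L,s)$. Then $\psi^\sigma=\psi$ if and only if $s^k=s$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sylow}(a), $D_0$ is the Sylow $\ell$-subgroup of $\bT^F$ for every $F$-stable maximal torus $\bT$ of $\bL$. By (L1), $\psi$ thus lies over some $\mu\in\Lin(D_0)$ of order $o(s_\ell)$. So $s^k=s$ if and only if $\mu^\sigma=\mu$. If $\psi$ is $\sigma$-fixed, then so is $\mu$, by Lemma \ref{lem:orbit}.

Conversely, let $\mu$ be $\sigma$-fixed. The character $\psi_D$ has a linear constituent $\xi$, and after conjugating $\mu$ we have $\xi_{D_0}=\mu$. By Lemma \ref{lem:sylow}(c), $\xi$ is $\sigma$-fixed. By Lemma \ref{lem:tate}(a), $\mu$ has a $\sigma$-fixed extension $\wh\mu$ to $N_\mu$. Hence $\psi=\Ind_{N_\mu}^N(\wh\mu\eta)$ for some $\eta\in\Irl(N_\mu/D_0)$.

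The image of $\Z(G)$ in $N_\mu/D_0$ is a central $\ell'$-subgroup of index less than $|S|$. So \eqref{eq:IN} holds for $N_\mu/D_0$, both with $H=1$ and with $H=\cH$. By Lemmas \ref{lem:sylow}(b) and \ref{lem:trivial}, $\cH$ fixes all $\ell'$-degree characters of a Sylow normalizer in $N_\mu/D_0$. It therefore fixes all of $\Irl(N_\mu/D_0)$, and $\psi^\sigma=\psi$.
\end{proof}

\subsection{The known bijections}
It remains to record one feature of the bijections built in the proof of the McKay conjecture.

\begin{theorem}[Malle, Cabanes, Sp\"ath]\label{thm:labels}
Keep the assumptions of Section \ref{sec:not}. Let $\ell\neq p$, and if $\ell=2$, assume that $-1\notin W$. Then there is a McKay bijection $\Omega\colon\Irl(G)\to\Irl(N)$ with the following property. For each $\chi$ there is a semisimple $s\in L^*$ such that $\chi\in\cE(G,s)$ and $\Omega(\chi)$ lies over a member of $\cE(L,s)$.
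\end{theorem}

\begin{proof}
Our assumptions exclude the exceptions to $\N_G(D)\leq N$ listed in \cite[Thms.~5.14, 5.19, 8.4]{Mal07}. McKay bijections onto $\Irl(N)$ are constructed in \cite{CS13} for ${}^3\ty{D}_4$, $\ty{E}_8$, $\ty{F}_4$, ${}^2\ty{F}_4$ and $\ty{G}_2$, and in \cite{CS17a} for type $\ty{A}$. For the other types they are constructed in \cite{MS16} if $\ell=2$, and in \cite{CS17b,CS19,CS26} if $\ell$ is odd. The stated property is read off from their common definition, which we recall.

Let $\wt L:=\C_{\wt G}(\bS)$ and $\wt N:=\N_{\wt G}(\bS)$, taking $\wt G=G$ if $\Z(\bG)=1$. Following \cite[Sec.~7]{Mal07}, the characters of $\wt G$ over $\Irl(G)$ are labelled by triples $(\wt s,\rho,\eta)$ with $\wt s\in\wt L^*$. The character with this label lies in $\cE(\wt G,\wt s)$. The map $\wt\Omega$ of \cite[Sec.~4]{CS13}, \cite[Sec.~6]{CS17a} and \cite[Thm.~6.3]{MS16} sends it to
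\[\Ind_{\wt N_\lambda}^{\wt N}(\Lambda(\lambda)\eta),\]
where $\lambda\in\cE(\wt L,\wt s)$ has Jordan label $(\wt s,\rho)$ and $\Lambda(\lambda)$ extends $\lambda$. If $\wt G=G$, then $\Omega=\wt\Omega$. Otherwise $\Omega$ is derived from $\wt\Omega$ by the proof of \cite[Thm.~2.12]{Spa12}; see \cite[Thm.~2.4]{CS19}. That proof takes for $\Omega(\chi)$ a constituent of $\wt\Omega(\wt\chi)_N$, where $\wt\chi$ lies over $\chi$. As $\wt N=N\wt L$, the character $\Omega(\chi)$ lies over a constituent of $\lambda_L$. Lusztig series are compatible with restriction along a regular embedding, so the image $s$ of $\wt s$ is as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and further remarks}\label{sec:proof}

\begin{proposition}\label{prop:good}
Let $S$ be a non-abelian simple group of order divisible by $\ell$. If $I(|S|)$ holds, then $S$ is good.
\end{proposition}

\begin{proof}
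By the classification and Section \ref{sec:small}, we may assume that we are in the setting of Section \ref{sec:not}.

Let $\ell=p$. Then $\cH$ acts trivially on $\Irl(G)$ by Proposition \ref{prop:global}. The group $D$ is generated by root subgroups, whose abelianizations are elementary abelian. So Lemma \ref{lem:trivial} applies. If $\ell=2\neq p$ and $-1\in W$, then Lemma \ref{lem:trivial} applies by Lemma \ref{lem:minus} and Proposition \ref{prop:global}.

In all other cases, let $\Omega$ be as in Theorem \ref{thm:labels}. By Propositions \ref{prop:global} and \ref{prop:local},
\[\chi^\sigma=\chi\iff s^k=s\iff\Omega(\chi)^\sigma=\Omega(\chi)\]
for all $\chi\in\Irl(G)$ and $\sigma\in\cH$. So $S$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement $I(2)$ is trivial, and $I(n)$ implies $I(n+1)$ by Propositions \ref{prop:good} and \ref{prop:red}. So \eqref{eq:IN} always holds. Now let $G$ be any finite group, and take $Z=1$. Then every subgroup of $\cH$ has the same number of fixed points on $\Irl(G)$ as on $\Irl(\N_G(D))$. The actions factor through a finite group, so the two $\cH$-sets are isomorphic by \cite[Lem.~13.23]{Isa76}.
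\end{proof}

We end by noting where the argument depends on $\cH$. For the larger Galois group of the McKay--Navarro conjecture, Lemma \ref{lem:orbit} fails, and the $\ell'$-roots of unity in factor sets are no longer fixed. These are the two features that the conditions of \cite{NSV20} have to control, so our method does not reach that conjecture.

\end{document}
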